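\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BRG}{\mathrm{BRG}}
\newcommand{\DBG}{\mathrm{DBG}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title[Pebbling costs of the Catena graphs]{Cumulative pebbling costs of bit-reversal and double butterfly graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The password hashing framework Catena is built on two graphs of width $N$: a stack of $\lambda$ bit reversals and a stack of $\lambda$ double butterflies. For bounded $\lambda$, the exponent of their parallel cumulative pebbling cost was known to lie between $1.5$ and about $1.62$. We determine both exponents, and they differ. For bit reversals we give a new attack and show that the cost is $\Theta(\lambda N^{3/2}\min\{\lambda,\sqrt N\})$. For double butterflies we prove a lower bound of order $N^{\varphi}$, where $\varphi$ is the golden ratio, and determine the cost for every $\lambda$ up to a factor $O(\log^2N)$. We also show that the largest exponent attainable with a fixed number of layers is a ratio of Fibonacci numbers, and that an explicit variant of bit reversal attains it.
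\end{abstract}

\maketitle

\section{Introduction}

Memory-hard functions are used to make the guessing of passwords expensive on dedicated hardware. When the memory accesses do not depend on the password, such a function is described by a directed acyclic graph in which the label of a vertex is the hash of the labels of its parents. An attacker may discard labels and recompute them later, many at a time. Alwen and Serbinenko \cite{AS} measured the price of such an attack by the memory in use, summed over all time steps. In the parallel random oracle model they reduced lower bounds for this quantity to a pebble game on the graph.

Catena, designed by Forler, Lucks and Wenzel \cite{FLW}, was one of the first functions of this kind and a finalist of the Password Hashing Competition. Its instance Catena-Dragonfly uses \emph{bit-reversal graphs} ($\BRG$s), and Catena-Butterfly uses \emph{double butterfly graphs} ($\DBG$s). For both, Alwen, Blocki and Pietrzak \cite{ABP} proved a lower bound with exponent $3/2$ and gave an attack with exponent about $1.62$. This left open the true cost of each instance, and whether one of them is polynomially stronger than the other.

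\subsection*{Our contribution}
We close both gaps. For $\BRG$s of bounded depth the lower bound is the truth: we give an attack with exponent $3/2$. For $\DBG$s of bounded depth the recursive attack is essentially optimal: we raise the exponent in the lower bound to $\varphi=(1+\sqrt5)/2$. In both cases we also determine how the cost depends on the depth, over its whole range. Finally, we find the best exponent that any graph with a fixed number of layers can have.

We begin with the game and the graphs. Throughout, $N=2^g$ and $g,\lambda\ge1$.

\subsubsection*{The pebble game}
A \emph{layered graph} of width $N$ with $h$ layers has vertices $(i,j)$, where $0\le i<h$ and $0\le j<N$. Each layer is a directed path $(i,0)\to\dots\to(i,N-1)$. Every other edge goes from one layer to the next, and a vertex has at most three parents in the previous layer.

A \emph{run} is a sequence $P_0,\dots,P_T$ of vertex sets such that every vertex of $P_t\setminus P_{t-1}$ has all its parents in $P_{t-1}$. We think of $P_t$ as the set of pebbled vertices at time $t$. The \emph{cost} of the run is $\sum_t|P_t|$, and the run \emph{visits} the vertices of $\bigcup_tP_t$. The \emph{cumulative pebbling cost} $\cc(G)$ is the least cost of a run that has $P_0=\emptyset$ and visits the last vertex $(h-1,N-1)$.

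\subsubsection*{Bit-reversal graphs}
Let $\rev_g(j)$ be the number obtained by reading the $g$ binary digits of $j$ backwards. The graph $\BRG^g_\lambda$ has $\lambda+1$ layers. Its edges between layers are the \emph{reversal edges} $(i-1,\rev_g(j))\to(i,j)$ and the \emph{connecting edges} $(i-1,N-1)\to(i,0)$.

\subsubsection*{Double butterfly graphs}
Let $\beta_1,\beta_2,\dots$ be the sequence
\[
g-1,\ \dots,\ 1,\ 0,\ 1,\ \dots,\ g-1
\]
repeated $\lambda$ times. The graph $\DBG^g_\lambda$ has $\lambda(2g-1)+1$ layers. Its edges between layers are the connecting edges and
\begin{equation}\label{eq:butterfly}
(i-1,j)\to(i,j),\qquad (i-1,j\oplus2^{\beta_i})\to(i,j),
\end{equation}
where $\oplus$ is bitwise addition modulo $2$.

Our results concern these two graphs. We do not model the additional initial passes in later versions of the specification.

\subsubsection*{Structure of the paper}
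Section \ref{sec:main} contains the theorems and a comparison with earlier work. In Section \ref{sec:structure} we introduce coordinates for the vertices, outline the proofs, and establish two lemmas used in all the lower bounds. Section \ref{sec:brg} treats $\BRG$s. Section \ref{sec:dbg} treats $\DBG$s and general layered graphs.

\section{Main results}\label{sec:main}

The letters $c,C$ denote positive absolute constants that may change between occurrences. The Fibonacci numbers are indexed so that $F_0=0$ and $F_1=F_2=1$.

\subsection{Pebbling costs of $\BRG$s and $\DBG$s}
Our first theorem determines the cost of bit reversal up to a constant factor.

\begin{theorem}[Cost of $\BRG$s]\label{thm:brg}
For all $g,\lambda\ge1$,
\[
c\,\lambda N^{3/2}\min\{\lambda,\sqrt N\}\le\cc(\BRG^g_\lambda)\le C\lambda N^{3/2}\min\{\lambda,\sqrt N\}.
\]
Further, with $M=2^{\lceil g/2\rceil}$,
\begin{equation}\label{eq:explicit}
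\cc(\BRG^g_\lambda)\le(\lambda+1)M\big((\lambda+1)N+\lambda(\lambda+M)\big)+\binom{\lambda+1}{2}MN .
\end{equation}
\end{theorem}

\begin{remark}
The attack is effective at realistic sizes. For $g=21$ and $\lambda=2$, the right side of \eqref{eq:explicit} is less than $24600N$. An evaluation that holds $N$ labels during both passes costs at least $2N^2$, which is more than $170$ times as much.
\end{remark}

To state the result for butterflies, define for $k\ge1$ and $d>0$
\begin{equation}\label{eq:U}
U_j(k,d)=\big(d^{F_{2j+1}}/k\big)^{1/F_{2j+2}},\qquad U(k,d)=\inf_{j\ge0}U_j(k,d).
\end{equation}
The first three terms are $d/k$, $(d^2/k)^{1/3}$ and $(d^5/k)^{1/8}$.

\begin{theorem}[Cost of $\DBG$s]\label{thm:dbg}
For all $g,\lambda\ge1$,
\[
c\,\lambda^2N\,U(\lambda,N)\le\cc(\DBG^g_\lambda)\le Cg^2\lambda^2N\,U(\lambda,N).
\]
\end{theorem}

The ratios $F_{2j+1}/F_{2j+2}$ decrease to $\varphi-1$, so $N^{\varphi-1}/\lambda\le U(\lambda,N)\le N^{\varphi-1}$. This gives the two exponents.

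\begin{corollary}[Exponents of Catena]
For fixed $\lambda$ and $N\to\infty$,
\[
\cc(\BRG^g_\lambda)=\Theta(N^{3/2}),\qquad \cc(\DBG^g_\lambda)=N^{\varphi+o(1)} .
\]
\end{corollary}

\begin{remark}
For $N^{1/5}\le\lambda\le N^{1/2}$ the infimum in \eqref{eq:U} is attained at $j=1$, and the lower bound in Theorem \ref{thm:dbg} is $c(\lambda N)^{5/3}$. For $\lambda\ge N^{1/2}$ it is $c\lambda N^2$. We do not determine the power of $g$ in Theorem \ref{thm:dbg}.
\end{remark}

\subsection{Graphs with a fixed number of layers}
By Theorem \ref{thm:brg}, repeating the same bit reversal does not raise the exponent. Reversing a growing number of bits does. Put $g_i=\lfloor gF_{2i+1}/F_{2\lambda+1}\rfloor$ for $0\le i\le\lambda$. The \emph{nested reversal graph} $R^g_\lambda$ has $\lambda+1$ layers and the edges $(i-1,j')\to(i,j)$, where $j'$ is obtained from $j$ by reversing its lowest $g_i$ bits.

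\begin{theorem}[Optimal layered graphs]\label{thm:layers}
Fix $\lambda$. Every layered graph $G$ of width $N$ with $\lambda+1$ layers satisfies
\[
\cc(G)=O\big(N^{F_{2\lambda+2}/F_{2\lambda+1}}\big),
\]
and $R^g_\lambda$ attains this order. The implied constants depend only on $\lambda$.
\end{theorem}

The exponents are $3/2,\ 8/5,\ 21/13,\dots$. Adding the connecting edges cannot lower the cost. Thus for $\lambda=2$, reversing only the lowest $\lfloor2g/5\rfloor$ bits in the first pass improves the exponent of $\BRG^g_2$ from $3/2$ to the optimal $8/5$.

\subsection{Related literature}
Lengauer and Tarjan \cite{LT} studied sequential time--space trade-offs for the bit-reversal graph and for stacks of superconcentrators. We repeatedly use their basic observation that one of many disjoint paths must be free of pebbles when pebbles are few.

For a single bit reversal, a parallel attack of cost $O(N^{3/2})$ was pointed out in \cite{CC} and analysed in \cite{AS}. It stores every $\sqrt N$th label and recomputes the others in parallel. Our attack uses the same checkpoints. The new ingredient is a schedule that recomputes all earlier layers together, at unit cost per vertex. Biryukov and Khovratovich \cite{BK} had already exploited the repeated use of one permutation in Catena to obtain time--memory trade-offs.

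Alwen and Blocki \cite{AB} attacked layered graphs by alternating cheap phases with phases of massive recomputation, which gives exponent $5/3$. Alwen, Blocki and Pietrzak \cite{ABP} applied this idea recursively. The upper bounds in Theorems \ref{thm:dbg} and \ref{thm:layers} are their recursion, with an accounting that keeps track of the number of layers.

The lower bound with exponent $3/2$ in \cite{ABP} rests on a dichotomy: in each time interval, either many pebbles are kept or much is recomputed. Blocki and Zhou \cite{BZ} refined this approach for Argon2i. Our Lemma \ref{lem:batch} is a version of the same dichotomy for vertices that may be pebbled in parallel, so that it can be applied again inside a recomputation. To our knowledge, the bounds of \cite{ABP} were the best available for both Catena graphs.

\section{Structure of BRGs and DBGs}\label{sec:structure}

\subsection{Coordinates and disjoint paths}
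A \emph{block} of length $d$, where $d\le N$ is a power of two, is a set of the form $\{(i,j):rd\le j<(r+1)d\}$ with $r$ an integer.

Put $M=2^{\lceil g/2\rceil}$ and $m=2^{\lfloor g/2\rfloor}$, so that $Mm=N$. We give the vertex $(i,j)$ of $\BRG^g_\lambda$ the code $[i,x,y]$, where $0\le x<M$ and $0\le y<m$ are defined by
\[
j=\begin{cases}x+M\,\rev_{\lfloor g/2\rfloor}(y)&\text{if $i$ is even},\\ y+m\,\rev_{\lceil g/2\rceil}(x)&\text{if $i$ is odd}.\end{cases}
\]
The \emph{level} of this vertex is $i+x+y$. A \emph{column} consists of all vertices with given $(x,y)$. A \emph{row} consists of the vertices of an even layer with given $y$, or of an odd layer with given $x$. Rows are blocks of length $M$ or $m$.

\begin{lemma}[Grid structure of $\BRG$s]\label{lem:grid}
\leavevmode
\begin{enumerate}
\item[(a)] The reversal edges are the edges $[i-1,x,y]\to[i,x,y]$. In particular, the columns are disjoint directed paths.
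\item[(b)] Any two rows in consecutive layers are joined by a reversal edge.
\item[(c)] Every edge raises the level by exactly one or starts at the last vertex of a row.
\end{enumerate}
\end{lemma}

\begin{proof}
The two expressions for $j$ are the $g$-bit reversals of each other, which gives (a). Of two rows in consecutive layers, one fixes $x$ and the other fixes $y$, so some column meets both. This gives (b). An edge inside a row raises $x$ or $y$ by one, and a reversal edge raises $i$ by one. The remaining edges start at the last vertex of a row.
\end{proof}

In a layered graph, let $d$ be a power of two and put $w=N/d$. We say that layer $i'$ is \emph{$d$-linked} to layer $i<i'$ if the following holds. For every block $X$ of length $w$ in layer $i'$, there are $w$ vertex-disjoint directed paths ending in $X$, one starting in each block of length $d$ of layer $i$.

Let $A_g$ be the \emph{ascending butterfly}. It has $g+1$ layers, the edges \eqref{eq:butterfly} with $\beta_i=i-1$, and no connecting edges. Layers $g-1,\dots,2g-1$ of $\DBG^g_\lambda$ contain a copy of $A_g$.

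\begin{lemma}[Linked layers]\label{lem:link}
\leavevmode
\begin{enumerate}
\item[(a)] If two consecutive layers are joined by the reversal edges, then the second is $d$-linked to the first for every $d$.
\item[(b)] For $1\le\gamma<g$, layer $g$ of $A_g$ is $2^\gamma$-linked to layer $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $X$ are distinguished by their lowest $\log_2w$ bits. The blocks of length $d$ are distinguished by their highest $\log_2w$ bits. This proves (a).

For (b), put $\sigma=\min\{\gamma,g-\gamma\}$. Given $(g,j)\in X$, form $j'$ by overwriting the highest $\sigma$ bits of $j$ with its lowest $\sigma$ bits. Only bits in positions at least $g-\sigma\ge\gamma$ change. Hence there is a path from $(\gamma,j')$ to $(g,j)$ along which the lowest $g-\sigma$ bits stay fixed. Since $g-\sigma\ge g-\gamma$, these paths are disjoint. The highest $g-\gamma$ bits of $j'$ are a fixed rearrangement of the lowest $g-\gamma$ bits of $j$, so the paths start in distinct blocks.
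\end{proof}

We call layer $i(2g-1)$ of $\DBG^g_\lambda$ the \emph{main layer} $L_i$, for $0\le i\le\lambda$. The edges \eqref{eq:butterfly} between consecutive main layers form a Bene\v s network. By the rearrangeability theorem \cite{Be}, every bijection from $L_i$ to $L_{i+1}$ is realized by $N$ vertex-disjoint directed paths. This is the only outside result we need, and we use it in the following form:
\begin{equation}\label{eq:benes}
\begin{gathered}
\text{for $i<i'$, any $\ell$ vertices of $L_i$ are joined to any $\ell$ vertices}\\
\text{of $L_{i'}$ by $\ell$ vertex-disjoint directed paths.}
\end{gathered}
\end{equation}

\subsection{Pebbling BRGs and DBGs: the main idea}
Suppose that the last vertices of all rows of a $\BRG$ are pebbled. By Lemma \ref{lem:grid}(c), the rest of the graph can be crossed by a wave that occupies one level at a time. No pebble of the wave ever waits, so the wave costs one unit per vertex. One wave supplies the parents of a whole row, and there are only about $\sqrt N$ rows in a layer.

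In a butterfly, recomputation is as hard as the original problem on a smaller scale. A player with far fewer than $N/d$ pebbles who advances by $N/d$ vertices in the last layer must pebble about $N/d$ disjoint butterflies of width $d$ from scratch. The cost $f(N)$ therefore satisfies $f(N)\ge cN\min\{f(d),N/d\}$, and this inequality produces the golden ratio.

\subsection{Combinatorial analysis of runs}
Given a run, let $\tau(v)$ be the least $t$ with $v\in P_t$, and let $\tau(v)=\infty$ if there is none. By the rules of the game,
\begin{equation}\label{eq:path}
\tau(v)\ge\tau(u)+n\quad\text{if a directed path with $n$ edges from $u$ to $v$ avoids }P_0 .
\end{equation}
The restriction of a run to a time interval or to a subgraph is again a run. In particular, lower bounds for disjoint time intervals, or for vertex-disjoint subgraphs, can be added.

\begin{lemma}[Store or recompute]\label{lem:batch}
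Let $Y$ be a set of vertices visited by a run, listed as $y_1,y_2,\dots$ in nondecreasing order of $\tau$. Suppose that at most $q$ of them share any value of $\tau$. Let $\ell$ be an integer with $q\le\ell\le|Y|/3$. Suppose that every run that starts with fewer than $p$ pebbles and visits $\ell$ consecutive members of the list costs at least $K$. Then the given run, restricted to $[\min_Y\tau,\max_Y\tau]$, costs at least
\[
\frac{|Y|}{6}\min\Big\{\frac K\ell,\ \frac pq\Big\}.
\]
\end{lemma}

\begin{proof}
Form $\lfloor|Y|/(3\ell)\rfloor\ge|Y|/(6\ell)$ disjoint groups of $3\ell$ consecutive members, and split each group into three batches of $\ell$. To each group assign the time interval from the least $\tau$ in its first batch to the largest $\tau$ in its second batch. Since $\ell\ge q$, the third batches make these intervals disjoint.

Fix a group. On its first batch, $\tau$ takes at least $\ell/q$ values. If $|P_s|\ge p$ for each such value $s$, the interval costs at least $p\ell/q$. Otherwise $|P_s|<p$ for one of them. The part of the interval from time $s$ on visits the second batch, so it costs at least $K$. Summing over the groups proves the lemma.
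\end{proof}

Let $G'$ be a layered graph of width $d$. We say that layer $i$ of $G$ \emph{carries} $G'$ if $G$ contains $N/d$ vertex-disjoint copies of $G'$ whose last layers are the blocks of length $d$ in layer $i$. Every layer carries the path on $d$ vertices, whose cost is $d$. Layer $\gamma$ of $A_g$ carries $A_\gamma$.

\begin{lemma}[Forced recomputation]\label{lem:block}
Suppose that layer $i$ of $G$ carries a graph $G'$ of width $d$, that layer $i'$ is $d$-linked to layer $i$, and that $w=N/d\ge8$.
\begin{enumerate}
\item[(a)] Let a run start with at most $w/32$ pebbles and visit all but at most $w/32$ vertices of some block of length $w$ in layer $i'$. Then it visits at least $3N/4$ vertices of layer $i$ and costs at least $\frac34w\,\cc(G')$.
\item[(b)] If $i'$ is the last layer and $d\ge8$, then
\[
\cc(G)\ge\frac N{192}\min\{\cc(G'),\,N/d\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
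(a) Let $B_0,\dots,B_{w-1}$ be the blocks of length $d$ in layer $i$, in order. Let $G_r$ be the copy of $G'$ ending in $B_r$, and let $Q_r$ be the linking path that starts in $B_r$. Call $r<w-1$ good if $G_r$, $G_{r+1}$ and $Q_{r+1}$ avoid $P_0$ and the end of $Q_{r+1}$ is visited. At least $w-1-4w/32\ge3w/4$ indices are good. If $r$ is good, all of $B_r$ is visited, by \eqref{eq:path}. As $G_r$ is initially empty, the cost inside $G_r$ is at least $\cc(G')$.

(b) A run from the empty set to the last vertex visits the last layer in order. Any $2w$ consecutive vertices of that layer contain a block of length $w$. By (a), we may apply Lemma \ref{lem:batch} to this layer with $q=1$, $\ell=2w$, $p=w/32$ and $K=\frac34w\,\cc(G')$.
\end{proof}

\section{Pebbling cost of BRGs}\label{sec:brg}

We first describe the attack.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:brg}]
A leading pebble passes through all vertices in order, one per step. After each layer except the last, it rests for $\lambda+M$ steps. It leaves a permanent pebble on the last vertex of every row. This takes $T=(\lambda+1)N+\lambda(\lambda+M)$ steps. At most one pebble per row is used, so the cost is at most $(\lambda+1)MT$.

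It remains to supply the parents along reversal edges. For each row $R$ in a layer $i\ge1$ we launch one \emph{wave}. At $s$ steps after its launch, where $s\ge0$, the wave occupies exactly the vertices of level $s$ in layers $0,\dots,i-1$. The only vertex of level $0$ is the source. By Lemma \ref{lem:grid}(c), all moves of the wave are legal if it is launched after the leading pebble has finished layer $i-1$.

By Lemma \ref{lem:grid}(a), the reversal parents of the successive vertices of $R$ have successive levels $s_0,s_0+1,\dots$, where $s_0\le\lambda+M-2$. If the leading pebble enters $R$ at time $t$, launch the wave at time $t-s_0-1$. Because of the rest, layer $i-1$ has been finished before then. Each parent is now pebbled exactly one step before the leading pebble needs it.

Hence the union of all these pebbles, stopped at time $T$, is a run. A wave for layer $i$ costs at most $iN$, and a layer has at most $M$ rows. This proves \eqref{eq:explicit}, whose right side is $O(\lambda^2N^{3/2})$ for $\lambda\le\sqrt N$. For larger $\lambda$, pebble the vertices in order and keep only the current and the previous layer. This costs at most $2(\lambda+1)N^2$.
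\end{proof}

For the lower bound we show that a recomputation costs order $\lambda^2N$, rather than $\lambda N$, once most of the checkpoints are missing.

\begin{lemma}\label{lem:brgre}
Let $256\le\lambda\le m$. Let $w$ be the power of two with $\lambda m/128<w\le\lambda m/64$, and put $p=w/32$. A run on $\BRG^g_\lambda$ that starts with fewer than $p$ pebbles and visits a block of length $w$ in a layer $i^*>\lambda/2$ costs at least $2^{-17}\lambda^2N$.
\end{lemma}

\begin{proof}
Note that $\lambda m/4096<p\le\lambda m/2048\le N/2048$. By Lemmas \ref{lem:link}(a) and \ref{lem:block}(a), the run visits at least $3N/4$ vertices of layer $i^*-1$. Let $\mathcal C$ be the set of columns that avoid $P_0$ and contain one of these vertices. Then $|\mathcal C|\ge N/2$. Along each column of $\mathcal C$, the time $\tau$ is finite and increasing up to layer $i^*-1$.

For $i<i^*$, consider the values of $\tau$ in layer $i$ on the columns of $\mathcal C$, with multiplicity. Let $a_i$ be the $(N/8)$th smallest and $b_i$ the $(N/8)$th largest. Then $b_i$ is nondecreasing in $i$, and at least $N/4$ of the values lie in $[a_i,b_i]$.

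Call an even integer $i\in[\lambda/4,\lambda/2-3]$ \emph{sparse} if layers $i+1$ and $i+2$ together contain at most $m/64$ vertices of $P_0$. The number of sparse indices is at least
\[
\lambda/8-3-64p/m\ge\lambda/16 .
\]
We claim that every sparse $i$ satisfies
\begin{equation}\label{eq:delay}
a_{i+2}\ge b_i+m .
\end{equation}
At least $N/8$ vertices of layer $i+1$ have $\tau\ge b_i$. A row has at most $N/m$ vertices, so they lie in at least $m/8$ rows. On the other hand, at most $2m/64+1<m/8$ rows of this layer meet $P_0$, are followed by a row that meets $P_0$, or are last in the layer. By \eqref{eq:path}, there is therefore a row $R$ of layer $i+1$ that avoids $P_0$ and has $\tau\ge b_i$ on all its vertices.

Now take three consecutive rows of layer $i+2$ that avoid $P_0$. By Lemma \ref{lem:grid}(b), an edge leads from $R$ to the first of them. The second has at least $m$ vertices, so $\tau\ge b_i+m$ on the third. This applies to all but at most $3m/64+2<m/8$ rows of layer $i+2$, and the exceptional rows contain fewer than $N/8$ vertices. This proves \eqref{eq:delay}.

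The time intervals $(b_i,b_{i+2}]$ for sparse $i$ are disjoint. Fix one. If $|P_s|\ge p$ for all $b_i<s\le b_i+m$, its cost is at least $pm\ge2^{-13}\lambda N$. Otherwise $|P_s|<p$ for some such $s$, and $s\le a_{i+2}$ by \eqref{eq:delay}. Then at least $N/4-p\ge N/8$ columns avoid $P_s$ and have their vertex in layer $i+2$ visited during $[s,b_{i+2}]$. All earlier vertices of these columns are visited during the same interval, at cost at least $(i+3)N/8\ge\lambda N/32$. Summing over the sparse indices gives the bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:brg}]
For $N\ge64$, Lemma \ref{lem:block}(b) with $G'$ the path on $m$ vertices gives $\cc(\BRG^g_\lambda)\ge cN^{3/2}$. For smaller $N$ this is trivial. This settles $\lambda<256$.

Let $256\le\lambda\le m$, and take $w,p$ from Lemma \ref{lem:brgre}. The layers $i>\lambda/2$ form a directed path $Y$ with at least $\lambda N/2$ vertices. Any $2w$ consecutive vertices of $Y$ contain a block of length $w$. Lemma \ref{lem:batch} with $q=1$ and $\ell=2w$ gives
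\[
\cc(\BRG^g_\lambda)\ge\frac{\lambda N}{12}\min\Big\{\frac{2^{-17}\lambda^2N}{2w},\ p\Big\}\ge c\lambda^2N^{3/2}.
\]

Finally, let $\lambda>m$. The graph contains $\lfloor(\lambda+1)/(m+1)\rfloor\ge\lambda/(4m)$ vertex-disjoint copies of $\BRG^g_m$. Each is visited entirely and costs at least $cm^2N^{3/2}$. The total is at least $c\lambda N^2$.
\end{proof}

\section{Pebbling cost of DBGs and layered graphs}\label{sec:dbg}

We first record some properties of \eqref{eq:U}. The function $U(k,d)$ is nondecreasing in $d$ and nonincreasing in $k$. It is at most $\min\{d/k,d^{\varphi-1}\}$. It is at least $1$ if $d\ge k$, and it equals $d/k$ if $d\le k$.

Let $x_j>0$ be the solution of $d=x_j^2\,U_j(k,x_j)$. Since $2F_{2j+2}+F_{2j+1}=F_{2j+4}$, we have $x_j=(kd^{F_{2j+2}})^{1/F_{2j+4}}$. Hence
\begin{equation}\label{eq:Urec}
U_{j+1}(k,d)=d/x_j=x_j\,U_j(k,x_j).
\end{equation}
In particular $x_j\le d/U(k,d)$ for every $j$. As $x\,U_j(k,x)$ increases with $x$, it follows that
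\begin{equation}\label{eq:Uineq}
x\,U(k,x)\ge U(k,d)\qquad\text{whenever }x\ge d/U(k,d).
\end{equation}

\subsection{The recursive attack}
Let $G$ be a layered graph of width $N$ with $h$ layers, and let $d\le N$ be a power of two. Let $S_d$ consist of the last vertices of all blocks of length $d$, except the last vertex of each layer. A \emph{$d$-sweep} is a run that has $P_0=S_d$, takes at most $2hd$ steps, and visits every vertex. In the cost of a sweep we omit the term $|P_0|$.

Let $W_h(d)$ be the least number such that every layered graph of width $N$ with at most $h$ layers has a $d$-sweep of cost at most $NW_h(d)$. Since $S_N=\emptyset$, we have $\cc(G)\le NW_h(N)$. The next lemma is the recursion of \cite{ABP} in the form that we need.

\begin{lemma}\label{lem:sweep}
We have $W_1(d)\le1$ and $W_h(d)\le2hd+h^2$. If $h\ge2$ and $d'$ is a power of two with $h\le d'$ and $4d'^2\le d$, then
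\begin{equation}\label{eq:Wrec}
W_h(d)\le10h^2d/d'+2d'\,W_{h-1}(d').
\end{equation}
\end{lemma}

\begin{proof}
The bounds are monotone in $h$, so we may assume that $G$ has exactly $h$ layers. We treat the layers in order. In each layer, $N/d$ pebbles move simultaneously through the blocks of length $d$. For one layer nothing else is needed, and the cost is $N$. In general we may keep $S_d$, the previous layer and the current layer. This uses at most $2N+hN/d$ pebbles for $hd$ steps, which gives the second bound.

For \eqref{eq:Wrec}, put $\ell=hd/d'$. Divide the $d$ moves in each layer into $\lceil d'/h\rceil\le2d'/h$ stages of at most $\ell$ moves. A pebble on $S_{d'}\supseteq S_d$ is never removed once it is present. Before each stage in a layer $i\ge1$, the moving pebbles wait while a cheapest $d'$-sweep of layers $0,\dots,i-1$ is carried out. Its initial pebbles are available. From this sweep we retain, until the end of the stage, the vertices of layer $i-1$ that the stage needs as parents. There are at most $3\ell N/d=3hN/d'$ of them.

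There are at most $2d'$ inner sweeps, so the number of steps is at most $hd+4hd'^2\le2hd$. Apart from the pebbles of the inner sweeps, at most
\[
hN/d'+3hN/d'+N/d\le5hN/d'
\]
pebbles are present at any time. This gives \eqref{eq:Wrec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dbg}}

\begin{proof}[Proof of the upper bound]
We show by induction on $j$ that
\[
W_h(d)\le160h^2U_j(h,d)\qquad\text{for }2\le h\le d .
\]
For $j=0$ this follows from $W_h(d)\le3hd$. For the induction step, take $x_j$ as in \eqref{eq:Urec} with $k=h$. If $x_j<8h$, then $3hd\le24h^2d/x_j=24h^2U_{j+1}(h,d)$.

Otherwise let $d'$ be the power of two in $(x_j/8,x_j/4]$. Then $d'\ge h$, and $d\ge x_j^2\ge4d'^2$ because $U_j(h,x_j)\ge1$. By \eqref{eq:Wrec}, the inequality $W_{h-1}\le W_h$ and \eqref{eq:Urec},
\[
W_h(d)\le80h^2d/x_j+80h^2x_jU_j(h,x_j)=160h^2U_{j+1}(h,d).
\]

Thus $\cc(G)\le160h^2N\,U(h,N)$ for $2\le h\le N$. For $h>N$, keeping two layers costs at most $2hN^2=2h^2N\,U(h,N)$. The graph $\DBG^g_\lambda$ has $\lambda\le h\le2g\lambda$, and the bound follows.
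\end{proof}

The lower bound takes two lemmas. The first already gives the exponent $\varphi$.

\begin{lemma}\label{lem:golden}
For all $g\ge1$ we have $\cc(A_g)\ge2^{-14}N^\varphi$.
\end{lemma}

\begin{proof}
For $g<15$ this follows from $\cc(A_g)\ge N$. Let $g\ge15$, and choose $d=2^\gamma$ with $32N^{2-\varphi}\le d<64N^{2-\varphi}$. Then $8\le d\le N/8$. Since $(2-\varphi)\varphi=\varphi-1$ and $32^\varphi>192$, induction gives
\[
\cc(A_\gamma)\ge192\cdot2^{-14}N^{\varphi-1}.
\]
Also $N/d\ge N^{\varphi-1}/64\ge192\cdot2^{-14}N^{\varphi-1}$. Lemmas \ref{lem:link}(b) and \ref{lem:block}(b) complete the induction.
\end{proof}

To obtain the dependence on $\lambda$, let $K_k(\ell)$ be the least cost of a run on $\DBG^g_\lambda$ that starts with fewer than $\ell$ pebbles and visits at least $\ell$ vertices of one of the main layers $L_k,\dots,L_\lambda$.

\begin{lemma}\label{lem:stack}
There is an absolute constant $c_0>0$ such that, for all integers $k,\ell$ with $2\le k\le\lambda$ and $k\le\ell\le N/6$,
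\[
K_k(\ell)\ge c_0k^2N\,U(k,kN/\ell).
\]
\end{lemma}

\begin{proof}
Consider a run as in the definition of $K_k(\ell)$. Let $a_i$ and $b_i$ be the $\ell$th smallest and the $\ell$th largest value of $\tau$ on $L_i$. For $i<i'$, use \eqref{eq:benes} to join the $\ell$ latest vertices of $L_i$ to the $\ell$ earliest vertices of $L_{i'}$. One of the paths avoids $P_0$, so $a_{i'}\ge b_i+1$ by \eqref{eq:path}. Some $a_{i'}$ with $i'\ge k$ is finite. Hence the intervals $[a_i,b_i]$ for $0\le i<k$ are finite and disjoint. In particular, fewer than $\ell$ vertices of each of $L_0,\dots,L_{k-1}$ are unvisited, and
\begin{equation}\label{eq:work}
K_k(\ell)\ge kN/2 .
\end{equation}
We now use induction on $k$.

\emph{The case $k\le8$.} Here $k^2U(k,kN/\ell)\le64(8N/\ell)^{\varphi-1}$, so it suffices to show that the run costs at least $cN(N/\ell)^{\varphi-1}$. Let $w$ be the power of two in $[32\ell,64\ell)$. If $w\ge N$, this follows from \eqref{eq:work}. Otherwise put $N/w=2^\gamma$. Apply Lemma \ref{lem:block}(a) to the copy of $A_g$ that ends in $L_1$, with any block of length $w$ in $L_1$. By Lemma \ref{lem:golden}, the cost is at least $\frac34w\,\cc(A_\gamma)\ge cN(N/\ell)^{\varphi-1}$.

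\emph{The case $k\ge9$.} Put $k'=\lceil k/2\rceil$. We first show that every integer $\ell'$ with $\ell\le\ell'\le N/6$ satisfies
\begin{equation}\label{eq:Krec}
K_k(\ell)\ge\frac{kN}{48}\min\Big\{\frac{K_{k'}(\ell')}{\ell'},\ \frac{k\ell'}{9\ell}\Big\}.
\end{equation}
At least $\lfloor k/2\rfloor-k/8\ge k/4$ indices $i$ with $k'\le i<k$ satisfy $|L_i\cap P_0|\le8\ell/k$. Fix one, and let
\[
Y=\{v\in L_i\setminus P_0:\ a_i\le\tau(v)\le b_i\}.
\]
Then $|Y|\ge N-3\ell\ge N/2$. The set $L_i\setminus P_0$ is a union of at most $8\ell/k+1\le9\ell/k$ directed paths. By \eqref{eq:path}, at most $q=9\ell/k\le\ell'$ members of $Y$ share a value of $\tau$. Apply Lemma \ref{lem:batch} with batches of size $\ell'$, with $p=\ell'$ and with $K=K_{k'}(\ell')$. Summing over the disjoint intervals $[a_i,b_i]$ gives \eqref{eq:Krec}.

Write $d=kN/\ell$ and $u=U(k,d)$, so that $u\le N/\ell$. If $u<96$, take $\ell'=\lfloor N/6\rfloor$. Then \eqref{eq:work} and \eqref{eq:Krec} give $K_k(\ell)\ge k^2N/432$, which suffices for small $c_0$.

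If $u\ge96$, take $\ell'=\lfloor\ell u/96\rfloor$. Then $\ell\le\ell'\le N/96$ and $\ell'\ge\ell u/192$. Put $x=k'N/\ell'$, so that $x\ge48d/u$. By monotonicity and \eqref{eq:Uineq},
\[
x\,U(k',x)\ge48\cdot\frac x{48}\,U\Big(k,\frac x{48}\Big)\ge48u .
\]
The induction hypothesis therefore gives
\[
K_{k'}(\ell')/\ell'\ge c_0k'x\,U(k',x)\ge24c_0ku .
\]
This is half of what \eqref{eq:Krec} requires, so we halve the batch size when we can. If $u<192$, the bound $K_k(\ell)\ge k^2N/432$ above still suffices. If $u\ge192$, take $\ell'=\lfloor\ell u/192\rfloor$ instead. Then $\ell\le\ell'\le N/6$, $\ell'\ge\ell u/384$ and $x\ge96d/u$, and the same calculation gives $K_{k'}(\ell')/\ell'\ge48c_0ku$. Now \eqref{eq:Krec} yields
\[
K_k(\ell)\ge k^2Nu\,\min\Big\{c_0,\ \frac1{48\cdot9\cdot384}\Big\},
\]
which completes the induction when $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of the lower bound]
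For $\lambda=1$, use Lemma \ref{lem:golden} and $U(1,N)=N^{\varphi-1}$. For $2\le\lambda\le N/6$, Lemma \ref{lem:stack} gives
\[
\cc(\DBG^g_\lambda)\ge K_\lambda(\lambda)\ge c_0\lambda^2N\,U(\lambda,N).
\]
For $\lambda>N/6$ it suffices to prove the bound $c\lambda N^2$, because $U(\lambda,N)\le N/\lambda$. If $N<16$, this follows by counting vertices. Otherwise put $k=\lfloor N/6\rfloor\ge2$. The graph contains at least $\lambda/(4k)$ vertex-disjoint copies of $\DBG^g_k$. Each costs at least $c_0k^2N$, since $U(k,N)\ge1$. The total is at least $c\lambda N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:layers}}
In this subsection the implied constants may depend on $\lambda$.

\begin{proof}[Proof of the upper bound]
Put $\alpha_i=F_{2i}/F_{2i+1}$. Then $\alpha_0=0$ and $\alpha_i=(1+\alpha_{i-1})/(2+\alpha_{i-1})$. We show that $W_{i+1}(d)=O(d^{\alpha_i})$ for $0\le i\le\lambda$. The case $i=0$ is in Lemma \ref{lem:sweep}.

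For $i\ge1$, put $x=d^{1/(2+\alpha_{i-1})}\le\sqrt d$. If $x<4(i+1)$, then $d$ is bounded and the second bound of Lemma \ref{lem:sweep} suffices. Otherwise apply \eqref{eq:Wrec} with $d'$ the power of two in $(x/4,x/2]$. Both terms are $O(d^{\alpha_i})$. Taking $d=N$ gives the exponent $1+\alpha_\lambda=F_{2\lambda+2}/F_{2\lambda+1}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Put $z=N^{1/F_{2\lambda+1}}$ and $N_i=2^{g_i}=\Theta(z^{F_{2i+1}})$. We may assume that $N$ is so large that $N_0\ge8$ and $N_i/N_{i-1}\ge8$ for all $i$. Let $G_i$ be the subgraph of $R^g_\lambda$ induced by the first $N_i$ vertices of each of the layers $0,\dots,i$. It is a layered graph of width $N_i$, and $G_\lambda=R^g_\lambda$.

For $i\ge1$, layer $i-1$ of $G_i$ carries $G_{i-1}$, because the earlier reversals act only on the lowest $g_{i-1}$ bits. The last two layers of $G_i$ are joined by a full bit reversal. Lemmas \ref{lem:link}(a) and \ref{lem:block}(b) give
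\[
\cc(G_i)\ge\frac{N_i}{192}\min\{\cc(G_{i-1}),\,N_i/N_{i-1}\}.
\]
We have $\cc(G_0)=N_0=\Theta(z^{F_2})$ and $N_i/N_{i-1}=\Theta(z^{F_{2i}})$. By induction, $\cc(G_i)=\Omega(z^{F_{2i+1}+F_{2i}})=\Omega(z^{F_{2i+2}})$. The case $i=\lambda$ is the required bound.
\end{proof}

\end{document}
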